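\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Sg}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ptl}{\partial}
\newcommand{\escpr}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Bernstein theorem in $\hh^1$]{A short proof of the Bernstein theorem for stable \\ surfaces of class $C^1$ in the Heisenberg group $\hh^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
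We give a short proof of the theorem of Galli and Ritor\'e that vertical planes are the only complete stable $C^1$ surfaces without singular points in the sub-Riemannian Heisenberg group $\hh^1$. We deduce it from a sharp local estimate: at the midpoint of a horizontal segment of length $2r$ lying in the regular part of a stable surface, the unit normal satisfies $|\escpr{N,T}|<|N_h|/r$. The estimate is obtained in a single chart around the segment, by testing stability with the polynomial $r^2-x^2$.
\end{abstract}

\maketitle

\section{Introduction}

The Bernstein problem in the first Heisenberg group $\hh^1$ asks when a complete critical point of the sub-Riemannian area has to be a vertical plane. Being an entire intrinsic graph is not enough, as the unstable examples of Danielli, Garofalo and Nhieu \cite{DGN} show. For stable surfaces of class $C^2$ the problem was solved by Barone Adesi, Serra Cassano and Vittone \cite{BSV} in the case of entire intrinsic graphs, by Danielli, Garofalo, Nhieu and Pauls \cite{DGNP} for embedded surfaces without singular points, and by Hurtado, Ritor\'e and Rosales \cite{HRR} for immersed surfaces, with singular points allowed.

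On a $C^1$ surface the unit normal is merely continuous, and those computations no longer apply. Cheng, Hwang and Yang \cite{CHY} proved that the regular part of a minimal $t$-graph of class $C^1$ is still ruled by horizontal segments. Galli and Ritor\'e extended this to all area-stationary $C^1$ surfaces, and showed that a complete, oriented and stable one without singular points is a vertical plane \cite[Thm.~5.1]{GR}. They parameterize an infinite strip of the surface by a map which they prove to be differentiable almost everywhere, and derive and solve a Codazzi type equation related to that of \cite{CHMY}. They then establish a general second variation formula and a divergence theorem by approximation with smooth surfaces, and conclude with a sequence of test functions spreading along the rulings.

Later work has concentrated on lowering the regularity. Giovannardi and Ritor\'e \cite{GiR} carried the same scheme over to $(X,Y)$-Lipschitz surfaces and sub-Finsler norms. Nicolussi Golo and Serra Cassano \cite{NS} treated locally Lipschitz intrinsic graphs and, with Vedovato \cite{NSV}, a class of Sobolev graphs. Their method, which follows \cite{BSV}, is more direct but concerns entire graphs: it uses global Lagrangian coordinates to reduce stability to a weighted inequality on the whole real line. Young \cite{Y} settled the case of ruled entire graphs under the stronger hypothesis of area minimization; see also Monti and Vianello \cite{MV}. Smooth counterexamples in $\hh^n$, $n\geq 2$, are given in a recent preprint of Giovannardi and Verzellesi \cite{GV}.

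The purpose of this paper is to give a simpler proof of the full theorem of Galli and Ritor\'e. We replace the analysis along complete lines by a computation around one compact segment. Let $N$ be the Riemannian unit normal, $N_h$ its horizontal part, and $T$ the unit vertical field. In Theorem~\ref{thm:estimate} we prove
\begin{quotation}
If $p$ is the midpoint of a horizontal segment of length $2r$ contained in the regular part of a stable $C^1$ surface, then $|\escpr{N,T}|<|N_h|/r$ at $p$.
\end{quotation}
Completeness is not assumed here, and the constant is optimal. Letting $r\to\infty$ we obtain in Theorem~\ref{thm:main}
\begin{quotation}
Every complete stable $C^1$ surface in $\hh^1$ with empty singular set is a vertical plane.
\end{quotation}
The surface may be immersed and need not be orientable. Stability may be understood either through the second derivative of the area or through the index form of \cite{GR}.

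The argument runs as follows. Near a compact horizontal segment the surface is an intrinsic graph, and its characteristic curves are the coordinate lines of a $C^1$ chart with positive Jacobian $h$. Stationarity forces $h=1+2\beta x+\alpha x^2$ along the segment, where $|\beta|=|\escpr{N,T}|/|N_h|$ at the midpoint. Stability, tested with $(r^2-x^2)/h$, gives $\alpha r^2\leq 1$. Since $h(\pm r)>0$, it follows that $|\beta|\,r<1$. Thus the Codazzi equation, the general variation formulas and the approximating surfaces of \cite{GR,GiR} are not needed, and neither are the global coordinates and the inequality on the whole line of \cite{BSV,NS}. We use no earlier result on minimal surfaces in $\hh^1$. The main tool is the differentiability of solutions of an ordinary differential equation with respect to initial data.

Several ingredients come from the papers above. Characteristic coordinates, the quadratic Jacobian and the reduction of stability to one variable go back to \cite{BSV}, and intrinsic graphs are located inside a general surface in \cite{DGNP}. That the coefficients of the rulings are as regular as the graph was observed in \cite{NS}. The proof of \cite[Thm.~3.5]{GR} divides a test function by the Jacobian and then concentrates it on one characteristic curve. We take these two steps in the opposite order, which avoids the difference quotients used there and the mollification of the Jacobian used in \cite{NSV}. Deducing a Bernstein theorem from an interior estimate is classical in Euclidean space, see Heinz \cite{He} and Schoen \cite{Sc}. To our knowledge, Theorem~\ref{thm:estimate} and its proof by one polynomial are new. The closest result we know of is \cite[Thm.~1.1]{Y}, discussed in Remark~\ref{rem:young}.

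Section~\ref{sec:prelim} contains the definitions and the construction of the chart. Stationarity is used in Section~\ref{sec:first} and stability in Section~\ref{sec:second}, where the estimate is proved. The global consequences are drawn in Section~\ref{sec:complete}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The group and its metric}
The Heisenberg group $\hh^1$ is $\rr^3$ with the product
\[
(x_1,y_1,t_1)*(x_2,y_2,t_2)=(x_1+x_2,\,y_1+y_2,\,t_1+t_2+x_2y_1-x_1y_2).
\]
We give it the Riemannian metric $\escpr{\cdot\,,\cdot}$ for which the left-invariant fields
\[
X=\ptl_x+y\,\ptl_t,\qquad Y=\ptl_y-x\,\ptl_t,\qquad T=\ptl_t
\]
are orthonormal. Linear combinations of $X$ and $Y$ are called \emph{horizontal}, and $J$ is the rotation of horizontal vectors with $J(X)=Y$, $J(Y)=-X$. A plane is \emph{vertical} if it is parallel to $T$.

By a \emph{rigid motion} we mean a composition of left translations and rotations about the $t$-axis. Rigid motions are affine maps of $\rr^3$ that preserve the metric, $T$ and $J$, and they act transitively on unit horizontal vectors. Hence any horizontal segment of length $2r$ can be moved onto
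\[
\sigma_r:=\{(x,0,0):|x|\leq r\}.
\]

\subsection{Surfaces, area and stability}
\label{subsec:surfaces}
A \emph{surface} $\Sg$ is a connected $C^1$ surface without boundary, immersed in $\hh^1$. It is \emph{complete} if its induced Riemannian distance is complete. A segment in $\Sg$ is an arc of $\Sg$ which the immersion maps bijectively onto a segment.

Let $N$ be a local unit normal and $N_h=N-\escpr{N,T}\,T$. The \emph{singular set} is $\Sg_0=\{N_h=0\}$. On the \emph{regular part} $\Sg\setminus\Sg_0$ we put
\[
Z:=\frac{J(N_h)}{|N_h|},\qquad \la:=\frac{\escpr{N,T}}{|N_h|}.
\]
The unit field $Z$ spans the only horizontal direction tangent to $\Sg$, and the curves tangent to it are the \emph{characteristic curves}. Reversing $N$ changes the signs of both $Z$ and $\la$, which will never matter. The \emph{sub-Riemannian area} of $K\subset\Sg$ is $A(K)=\int_K|N_h|\,d\Sg$, where $d\Sg$ is the Riemannian area element.

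A \emph{variation} is given by an embedded open piece $\Sg'\subset\Sg$ and a compactly supported $C^\infty$ horizontal field $U$ on $\hh^1$ such that $K=\supp(U)\cap\Sg'$ is compact. If $\{\varphi_s\}$ is the flow of $U$, we denote by $\delta A$ and $\delta^2A$ the first and second derivatives of $A(\varphi_s(K))$ at $s=0$. Thus, as usual, an immersed surface is deformed one sheet at a time. For an embedded surface one may always take $\Sg'=\Sg$, after cutting off $U$ outside a small neighborhood of $K$.

The surface is \emph{area-stationary} if $\delta A=0$ for every variation. We call it \emph{stable} if it is area-stationary and satisfies at least one of the following conditions:
\begin{enumerate}
\item[(S1)] $\delta^2A\geq 0$ for every variation;
\item[(S2)] for every $f\in C^1_c(\Sg\setminus\Sg_0)$,
\[
\mathcal{Q}(f):=\int_\Sg\big\{Z(f)^2-4\,(Z(\la)+\la^2)\,f^2\big\}\,|N_h|\,d\Sg\geq 0.
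\]
\end{enumerate}
We shall see in Theorem~\ref{thm:ruled} that $Z(\la)$ exists and is continuous, so that (S2) makes sense. In \cite{GR} stability is defined by (S2), which is shown there to follow from (S1). Since we do not wish to rely on that implication, we treat both conditions. The classes of fields and functions in \cite{GR} contain ours, so a surface which is stable in their sense is stable in ours.

\subsection{Intrinsic graphs}
The fibers of the map $\pi(x,y,t)=(x,t+xy)$ are the integral lines of $Y$. The \emph{intrinsic graph} of a $C^1$ function $u$ on an open set $\Om\subset\rr^2$ is the section of $\pi$ given by
\[
G_u=\{(x,\,u(x,t),\,t-x\,u(x,t)):(x,t)\in\Om\}.
\]
Intrinsic graphs over vertical planes other than $y=0$ are the images of these under rigid motions. Let
\[
m:=u_x+2uu_t,\qquad \Phi(m):=(1+m^2)^{1/2}.
\]
The coordinate tangent vectors of $G_u$ are $X+u_xY-2uT$ and $u_tY+T$, and their cross product is $mX-Y+u_tT$. So $G_u$ has no singular points and, in the coordinates $(x,t)$,
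\begin{equation}
\label{eq:graph}
|N_h|\,d\Sg=\Phi(m)\,dx\,dt,\qquad Z=\frac{\ptl_x+2u\,\ptl_t}{\Phi(m)},\qquad \la=\frac{u_t}{\Phi(m)}.
\end{equation}

\subsection{Coordinates around a horizontal segment}
We recall the following fact, see \cite[Ch.~V, Thms.~2.1 and 3.1]{Ha}. Given $u\in C^1(\Om)$ and $(0,\eps)\in\Om$, let $\tau(\cdot,\eps)$ be the maximal solution of
\begin{equation}
\label{eq:ode}
\ptl_x\tau=2u(x,\tau),\qquad \tau(0,\eps)=\eps.
\end{equation}
Then $\tau$ has an open domain, it is of class $C^1$, and $h:=\ptl_\eps\tau$ solves
\begin{equation}
\label{eq:h}
\ptl_xh=2u_t(x,\tau)\,h,\qquad h(0,\eps)=1.
\end{equation}
In particular $h>0$, and both $h$ and $\ptl_xh$ are continuous.

\begin{lemma}
\label{lem:chart}
Let $r\geq 0$. Assume that $\sigma_r\subset\Sg\setminus\Sg_0$ and, if $r=0$, that $X$ is tangent to $\Sg$ at the origin. Then a neighborhood of $\sigma_r$ in $\Sg$ is the intrinsic graph of a function $u\in C^1(\Om)$, and there are open intervals $I\supset[-r,r]$ and $E\ni 0$ such that $(x,\eps)\mapsto(x,\tau(x,\eps))$ is a $C^1$ diffeomorphism from $I\times E$ onto $\Om$.
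\end{lemma}

\begin{proof}
Along $\sigma_r$ the field $X$ is tangent to $\Sg$, so $Y$ is not. Hence $\pi|_\Sg$ is a local diffeomorphism near $\sigma_r$. Being injective on the compact set $\sigma_r$, it is injective on a neighborhood of it. This neighborhood is therefore an intrinsic graph $G_u$, with $u(x,0)=0$ for $|x|\leq r$.

It follows that $\tau(x,0)$ is defined and vanishes for $|x|\leq r$, so the domain of $\tau$ contains an open rectangle $I\times E\supset[-r,r]\times\{0\}$. As $\ptl_\eps\tau>0$, the map $(x,\tau)$ is a diffeomorphism of $I\times E$ onto an open set, to which we restrict $u$.
\end{proof}

After a rigid motion, the case $r=0$ provides such a chart around any regular point. From now on we regard functions on $\Om$ as functions of $(x,\eps)$. A prime on them denotes the derivative in $x$ with $\eps$ fixed, while the subscripts $x$ and $t$ still refer to the coordinates $(x,t)$. Thus
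\begin{equation}
\label{eq:rules}
f'=f_x+2uf_t,\qquad f_\eps=hf_t,\qquad h'=2u_th,\qquad dx\,dt=h\,dx\,d\eps,
\end{equation}
and in particular $u'=m$.

\section{First variation and characteristic segments}
\label{sec:first}

We work in a chart given by Lemma~\ref{lem:chart}. The only deformations we need are the graphs $G_{u+sf}$.

\begin{lemma}
\label{lem:variations}
Let $f\in C^1_c(I\times E)$. If $\Sg$ is area-stationary, then
\begin{equation}
\label{eq:first}
\iint\Phi'(m)\,(hf)'\,dx\,d\eps=0.
\end{equation}
If $\Sg$ satisfies \textup{(S1)}, then
\begin{equation}
\label{eq:second}
\iint\Big\{\Phi''(m)\,\frac{((hf)')^2}{h}+2\,\Phi'(m)\,(f^2)_\eps\Big\}\,dx\,d\eps\geq 0.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $u$ by $u+sf$ changes $m$ into $m+s\,(f_x+2uf_t+2u_tf)+s^2(f^2)_t$. By \eqref{eq:graph} and \eqref{eq:rules}, the area of the part of $G_{u+sf}$ over $\supp(f)$ is
\[
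\iint_{\supp(f)}\Phi\Big(m+s\,\frac{(hf)'}{h}+s^2\,\frac{(f^2)_\eps}{h}\Big)\,h\,dx\,d\eps.
\]
Its first two derivatives at $s=0$ are the integrals in \eqref{eq:first} and \eqref{eq:second}. Both are continuous under $C^1$ convergence of $f$ with supports in a fixed compact set, so we may assume that $f$ is a $C^\infty$ function of $(x,t)$.

Take $U=\chi\,(f\circ\pi)\,Y$, where $\chi\in C_c^\infty(\hh^1)$ equals $1$ near the compact set $G_u\cap\pi^{-1}(\supp(f))$. For small $|s|$ the flow of $U$ carries $G_u$ to $G_{u+sf}$. Hence the two integrals are $\delta A$ and $\delta^2A$ for this variation.
\end{proof}

\begin{theorem}
\label{thm:ruled}
Let $\Sg$ be area-stationary. In any chart given by Lemma~\ref{lem:chart} there are functions $a,b\in C^1(E)$ such that
\begin{equation}
\label{eq:ruled}
m=a(\eps),\qquad u=b(\eps)+a(\eps)\,x,\qquad h=1+2\,\dot b(\eps)\,x+\dot a(\eps)\,x^2,
\end{equation}
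where the dot stands for $d/d\eps$. In particular, the characteristic curves of $\Sg$ are straight, and $Z(\la)$ exists and is continuous on $\Sg\setminus\Sg_0$.
\end{theorem}

\begin{proof}
Take $f=\eta(\eps)\,\psi(x)$ in \eqref{eq:first}, with $\eta\in C^1_c(E)$ and $\psi\in C^1_c(I)$. Since $\eta$ is arbitrary and the integral in $x$ is continuous in $\eps$, we get
\[
\int_I\Phi'(m)\,(h\psi)'\,dx=0\qquad\text{for all }\eps\in E,\ \psi\in C^1_c(I).
\]
Now fix $\eps$. The function $h(\cdot,\eps)$ is positive and of class $C^1$, so $h\psi$ runs through all of $C^1_c(I)$. By the lemma of du Bois-Reymond, $\Phi'(m)$ does not depend on $x$. As $\Phi'$ is injective, $m=a(\eps)$.

Integrating $u'=m$ and $\tau'=2u$ we find
\[
u=b+ax,\qquad \tau=\eps+2bx+ax^2,
\]
with $b=b(\eps)$. Since $u$ is a $C^1$ function of $(x,\eps)$, evaluating it at two values of $x$ shows that $a$ and $b$ are of class $C^1$. Differentiating $\tau$ in $\eps$ completes the proof of \eqref{eq:ruled}.

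Formulas \eqref{eq:graph} now read
\begin{equation}
\label{eq:geometry}
|N_h|\,d\Sg=\Phi(a)\,h\,dx\,d\eps,\qquad Z(f)=\frac{f'}{\Phi(a)},\qquad \la=\frac{h'}{2\,\Phi(a)\,h}.
\end{equation}
Hence $Z(\la)$ exists and is continuous. The characteristic curves in the chart are those with $\eps$ constant, that is, the segments $x\mapsto(x,\,b+ax,\,\eps+bx)$. Every regular point lies in such a chart, so the last assertion follows.
\end{proof}

\section{The second variation along a characteristic segment}
\label{sec:second}

This section is devoted to the local estimate.

\begin{theorem}
\label{thm:estimate}
Let $\Sg\subset\hh^1$ be a stable $C^1$ surface, not necessarily complete. If $p$ is the midpoint of a closed horizontal segment of length $2r>0$ contained in $\Sg\setminus\Sg_0$, then
\[
\frac{|\escpr{N,T}|}{|N_h|}(p)<\frac1r.
\]
\end{theorem}

We first restrict the stability condition to a single characteristic curve.

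\begin{lemma}
\label{lem:onedim}
Let $\Sg$ be stable, and consider a chart given by Lemma~\ref{lem:chart}. For every $\eps\in E$ and every Lipschitz function $v$ with compact support in $I$, the polynomial $h=h(\cdot,\eps)$ satisfies
\begin{equation}
\label{eq:onedim}
\int_I\Big\{\frac{(v')^2}{h}-\frac{h''v^2}{h^2}\Big\}\,dx\geq 0.
\end{equation}
\end{lemma}

\begin{proof}
We claim that there is a positive continuous function $w$ on $E$ such that
\begin{equation}
\label{eq:weighted}
\iint w(\eps)\,\Big\{\frac{((hf)')^2}{h}-h''f^2\Big\}\,dx\,d\eps\geq 0\qquad\text{for all }f\in C^1_c(I\times E).
\end{equation}
Under (S1), we integrate the last term of \eqref{eq:second} by parts in $\eps$. By \eqref{eq:ruled} we have $2\,\ptl_\eps\Phi'(a)=\Phi''(a)\,h''$, so \eqref{eq:weighted} holds with $w=\Phi''(a)$. Under (S2), we use \eqref{eq:geometry} to get
\begin{align*}
\mathcal{Q}(f)&=\iint\frac{1}{\Phi(a)}\,\Big\{h\,(f')^2+\frac{(h')^2}{h}\,f^2-2h''f^2\Big\}\,dx\,d\eps\\
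&=\iint\frac{1}{\Phi(a)}\,\Big\{\frac{((hf)')^2}{h}-h''f^2-(h'f^2)'\Big\}\,dx\,d\eps.
\end{align*}
The last term integrates to zero in $x$, so \eqref{eq:weighted} holds with $w=1/\Phi(a)$.

Take $f=\eta(\eps)\,\psi(x)$ in \eqref{eq:weighted}. As before, $\eta$ is arbitrary and the integral in $x$ is continuous in $\eps$. Therefore
\[
\int_I\Big\{\frac{((h\psi)')^2}{h}-h''\psi^2\Big\}\,dx\geq 0\qquad\text{for all }\eps\in E,\ \psi\in C^1_c(I).
\]
Fixing $\eps$ and choosing $\psi=v/h$ gives \eqref{eq:onedim} for $v\in C^1_c(I)$. The Lipschitz case follows by approximating $v$ in $W^{1,2}$, with supports in a fixed compact subset of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Move the segment onto $\sigma_r$ and take the chart of Lemma~\ref{lem:chart}. The segment lies on the curve $\eps=0$, along which
\[
h=1+2\beta x+\alpha x^2,\qquad \alpha:=\dot a(0),\quad\beta:=\dot b(0).
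\]
Since $u$ vanishes on the segment we have $a(0)=0$, and so $|\la(p)|=|\beta|$ by \eqref{eq:geometry}.

Let $v=r^2-x^2$ on $[-r,r]$, and $v=0$ elsewhere. On $(-r,r)$,
\[
\frac{(v')^2}{h}-\frac{h''v^2}{h^2}=\Big(\frac{vv'}{h}\Big)'-\frac{v}{h^2}\,\big(v''h-v'h'+vh''\big),
\]
and the last factor is constant:
\[
v''h-v'h'+vh''=-2\,(1+2\beta x+\alpha x^2)+4x\,(\beta+\alpha x)+2\alpha\,(r^2-x^2)=-2\,(1-\alpha r^2).
\]
As $v(\pm r)=0$, inequality \eqref{eq:onedim} becomes
\[
2\,(1-\alpha r^2)\int_{-r}^r\frac{v}{h^2}\,dx\geq 0.
\]
Hence $\alpha r^2\leq 1$. Since $h(r)$ and $h(-r)$ are both positive, we conclude that
\[
2\,|\beta|\,r<1+\alpha r^2\leq 2.\qedhere
\]
\end{proof}

\section{Complete stable surfaces with empty singular set}
\label{sec:complete}

We can now prove the theorem of Galli and Ritor\'e \cite[Thm.~5.1]{GR}.

\begin{theorem}
\label{thm:main}
Every complete stable $C^1$ surface $\Sg\subset\hh^1$ with empty singular set is a vertical plane.
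\end{theorem}

\begin{proof}
Given $p\in\Sg$, parameterize the maximal characteristic curve through $p$ by arc length. It is defined on all of $\rr$. Indeed, at a finite end of its domain it would converge to a point of $\Sg$, by completeness, and in a chart around that point it would be part of a coordinate line, so it could be continued. By Theorem~\ref{thm:ruled} this curve is a horizontal straight line. Hence Theorem~\ref{thm:estimate} applies at $p$ for every $r>0$, and $\la(p)=0$.

Thus $\la\equiv 0$. In any chart, \eqref{eq:geometry} gives $h'\equiv0$. By \eqref{eq:ruled} the functions $a$ and $b$ are constant, and the chart lies in the vertical plane $y=ax+b$. Since $\Sg$ is connected, it is immersed in a single vertical plane $P$. The immersion $\Sg\to P$ is a local isometry defined on a complete surface, hence a covering map. As $P$ is simply connected, it is bijective.
\end{proof}

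The Bernstein theorem \cite[Cor.~5.2]{GR} follows. Here \emph{locally area-minimizing} means that no compactly supported deformation decreases the area.

\begin{corollary}
Vertical planes are the only complete intrinsic graphs of class $C^1$ in $\hh^1$ that can be locally area-minimizing.
\end{corollary}

\begin{proof}
A locally area-minimizing intrinsic graph has no singular points, is area-stationary and satisfies (S1).
\end{proof}

\begin{remark}
The constant in Theorem~\ref{thm:estimate} cannot be lowered. The plane $t=0$ is area-minimizing \cite{RR}, and its normal is proportional to $yX-xY+T$. At a point at Euclidean distance $\rho>0$ from the origin we have $|\la|=1/\rho$. For every $r<\rho$, the radial segment of length $2r$ centered at that point is horizontal and lies in the regular part.
\end{remark}

\begin{remark}
\label{rem:young}
When $\alpha r^2=1$, the polynomial $v=r^2-x^2$ solves the Euler--Lagrange equation of \eqref{eq:onedim}, so the ends of the segment are conjugate points. This explains the choice of test function. The same threshold appears in Young's study of graphical strips, the ruled graphs with $b\equiv 0$. In our normalization, and for $a$ of class $C^1$, his result \cite[Thm.~1.1]{Y} says that a graphical strip over $|x|\leq 1$ minimizes area in the slab $|x|<1$ exactly when $\dot a\leq 1$. He obtains the necessity of this condition from piecewise ruled deformations.
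\end{remark}

\end{document}
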